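\documentclass[leqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\sD}{\mathsf D}
\newcommand{\sI}{\mathsf I}
\newcommand{\sK}{\mathsf K}
\newcommand{\gen}{\mathfrak g}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Period integrals of all finite types]{Jacobi inversion by Eisenstein series\\ over saddle connections\\ \vspace{0.2cm}{\footnotesize (Period integrals of all finite types)}}
\author{Claude}
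\date{Autonomous unpublished manuscript}
\maketitle

K.~Saito inverted the period maps of the primitive forms of types $\mathrm A_2$, $\mathrm B_2$ and $\mathrm G_2$ by Eisenstein series, and asked for such series in all types. We construct them for every finite root system of rank at least two, and more generally for every weighted homogeneous plane curve singularity other than the node. The sum over the period lattice is replaced by a sum over chains of saddle connections, in which consecutive members interact through the Szeg\H o kernel of the link of the singularity. The series depend on a parameter $s$, converge for large $\Re s$, and continue analytically to $s=0$. We prove that their values at $s=0$ generate the coordinate ring of the unfolding. Series of the same kind give the algebraic curve underlying any compact flat surface, and the Schwarz--Christoffel prevertices of any polygon. The background and the debts to earlier work are explained in \S10.

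\tableofcontents

\section{Introduction}

The coefficients of a Weierstrass cubic are recovered from its periods by Eisenstein series. Saito's \emph{Jacobi inversion problem} asks for a similar description of the inverse to the period map of a primitive form. In \cite{S19} he solved it for the types $\mathrm A_2,\mathrm B_2,\mathrm G_2$, whose curves have genus one, and at the end of \S11 of that paper he asked for Eisenstein series of all types. In higher genus the classical construction breaks down: the periods do not in general form a lattice, and the inverse of the indefinite integral is not single valued. We give a construction which works in every genus.

\smallskip
The algebraic side is treated in \S\S2--3. We attach a family of curves $X_g$, $g=(g_1,\dots,g_m)$, with holomorphic one-forms $\omega$ to a weighted homogeneous polynomial $f(x,y)$. We expand the regular functions on $X_g$ at infinity in powers of $z=\int\omega$, and single out functions $\wp_u$ which generalize the Weierstrass function. Their Laurent coefficients are polynomials in $g$.

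\smallskip
The flat side is treated in \S\S4--5. A point of the period domain is a surface glued from Euclidean triangles whose sides are periods. The Eisenstein series $E(u,w;s)$ are defined by an explicit formula, \eqref{eq:E}, in the lengths and directions of the saddle connections of this surface. The complex structure of the surface does not enter the formula.

\smallskip
The two sides are joined in \S\S6--7. We deform $\wp_u$ to a solution of $\Delta\psi=s^2\psi$ and take its Laplace transform along all straight rays issuing from the points at infinity. The transform jumps in the direction of each saddle connection, and it is determined by these jumps. This gives a partial fractional expansion (Theorem \ref{thm:expansion}), from which we obtain the following results in \S\S8--9.

\smallskip
(1) {\it The Eisenstein series of type $f$ extend meromorphically to all $s\in\C$ and are regular at $s=0$. Their values there are the Laurent coefficients of the functions $\wp_u$, and
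\[
\C[\text{Eisenstein series of type }f]=\C[g_1,\dots,g_m].
\]
Thus they invert the period map. This holds in particular for the types $\mathrm A_l$ $(l\ge2)$, $\mathrm B_l,\mathrm C_l,\mathrm D_l,\mathrm E_6,\mathrm E_7,\mathrm E_8,\mathrm F_4,\mathrm G_2$} (Theorem \ref{thm:main}, Corollary \ref{cor:fold}).

\smallskip
(2) {\it For any compact flat surface, with arbitrary cone angles, the affine coordinate ring of the underlying curve is obtained from Eisenstein series by linear algebra. For a polygon, each finite Schwarz--Christoffel prevertex is the value of a single Eisenstein series} (Theorem \ref{thm:general}, Corollary \ref{cor:SC}).

\smallskip
Our answer differs from the classical model in two respects. First, the period domain is spread over the space of period vectors and is not a subset of it; this is unavoidable already for $\mathrm A_4$ (see \S10). Second, we do not claim convergence at $s=0$ itself. The value is defined by continuation, as in Hecke's treatment of weight two, and is given by the convergent double series \eqref{eq:double}. We prove nothing about the discriminant conjecture of \cite{S04}.

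\section{Families of curves of type $f$}

Let $f\in\C[x,y]$ have an isolated critical point at the origin, and be homogeneous of degree $h$ for coprime positive weights $\deg x=a$, $\deg y=b$. We assume
\[
k:=h-a-b>0,
\]
which excludes only the node. Choose homogeneous polynomials representing a basis of $\C[x,y]/(f_x,f_y)$, and let $\phi_1,\dots,\phi_m$ be those of degree less than $h$. Set
\begin{equation}
F(x,y,g)=f+\sum_{j=1}^m g_j\phi_j,\qquad \omega=\frac{dx}{F_y}=-\frac{dy}{F_x},\qquad \deg g_j=h-\deg\phi_j .
\end{equation}
The degrees define actions of $\sigma\in\C^\times$ on the plane and on the parameter space $S=\C^m$, written $\sigma\cdot p$ and $\sigma\cdot g$. Let $D\subset S$ be the discriminant. For $g\notin D$ the curve $F=0$ is smooth and connected. We denote its smooth compactification by $X_g$ and the set of points at infinity by $\Sigma$. For the simple singularities in Table 1, $F$ is the universal unfolding and $\omega$ is the primitive form. The last column gives the component of a stratum of abelian differentials which contains $(X_g,\omega)$.
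\[
\begin{array}{lllll}
\text{type}&f&(a,b;h)&k&\text{stratum}\\ \hline
\mathrm A_{2n}&y^2-x^{2n+1}&(2,2n+1;4n+2)&2n-1&\cH^{\rm hyp}(2n-2)\\
\mathrm A_{2n+1}&y^2-x^{2n+2}&(1,n+1;2n+2)&n&\cH^{\rm hyp}(n-1,n-1)\\
\mathrm D_{2n+1}&xy^2-x^{2n}&(2,2n-1;4n)&2n-1&\cH^{\rm hyp}(2n-2,0)\\
\mathrm D_{2n+2}&xy^2-x^{2n+1}&(1,n;2n+1)&n&\cH^{\rm hyp}(n-1,n-1,0)\\
\mathrm E_6&y^3-x^4&(3,4;12)&5&\cH^{\rm odd}(4)\\
\mathrm E_7&y^3-x^3y&(2,3;9)&4&\cH(3,1)\\
\mathrm E_8&y^3-x^5&(3,5;15)&7&\cH^{\rm even}(6)
\end{array}
\]
\centerline{Table 1: The simple types}

\medskip
The punctured central fiber $C=\{f=0\}\setminus\{0\}$ is a finite union of orbits. On the orbit $\sigma\mapsto\sigma^{-1}\cdot p$, the form $\omega$ is a nonzero multiple of $\sigma^{k-1}d\sigma$. Hence there is a unique function $z:C\to\C^\times$, homogeneous of degree $-k$, with $dz=\omega$. It is an unramified covering. We call
\[
\Theta=\{|z|=1\}\subset C
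\]
the \emph{link}, and write $C=(0,\infty)\times\Theta$ with $r=|z|$. Thus $C$ is a union of flat cones, whose vertices $r=0$ lie at infinity in the plane. An orbit with stabilizer of order $e$ gives a circle of $\Theta$ of length $2\pi k/e$. Rotation of $\theta\in\Theta$ through the angle $\varphi$ is written $\theta+\varphi$. For $\nu\in\R$ set
\begin{equation}\label{eq:U}
U_\nu=\{u:\Theta\to\C\mid u(\theta+\varphi)=e^{i\nu\varphi}u(\theta)\},\qquad
\la u,w\ra=\frac1{2\pi}\int_\Theta u\bar w\,d\theta .
\end{equation}
The nonzero spaces $U_\nu$ are finite dimensional and form an orthogonal decomposition of $L^2(\Theta)$. The holomorphic functions on $C$ of degree $-k\nu$ are the functions $r^\nu u(\theta)$ with $u\in U_\nu$. Let
\[
R_\nu\subset U_\nu
\]
consist of the restrictions to $\Theta$ of the homogeneous polynomials of degree $-k\nu$. Since $f$ is reduced, $\bigoplus R_\nu=\C[x,y]/(f)$.

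\section{Laurent series solutions at infinity}

\begin{lemma}\label{lem:laurent}
For $g\notin D$ there is an isomorphism from the part of $C$ where $r$ is small onto a punctured neighborhood of $\Sigma$ in $X_g$, carrying $dz$ to $\omega$, under which
\[
x=\sum_{j\ge0}r^{(j-a)/k}x_j,\qquad y=\sum_{j\ge0}r^{(j-b)/k}y_j .
\]
Here $x_j\in U_{(j-a)/k}$ and $y_j\in U_{(j-b)/k}$ are homogeneous polynomials of degree $j$ in $g$, and $x_0,y_0$ are the restrictions of $x,y$ to $\Theta$.
\end{lemma}

\begin{proof}
Take $p=(\xi,\eta)\in C$, say with $\xi\ne0$. Euler's identity gives $f_y(p)\neq0$. So there is a unique holomorphic germ $Y$ at $0\in S$ with $F(\xi,Y(g),g)=0$ and $Y(0)=\eta$. For any $g$ and small $\tau\ne0$, the point
\[
\big(\tau^{-a}\xi,\ \tau^{-b}Y(\tau\cdot g)\big)
\]
lies on $X_g$. With one $p$ from each orbit, these points fill a punctured neighborhood of $\Sigma$. The pull-back of $\omega$ is $\tau^{k-1}v(\tau\cdot g)\,d\tau$, with $v$ holomorphic and $v(0)=kz(p)$. It therefore equals $d(\sigma^kz(p))$ for a unique $\sigma=\tau v_1(\tau\cdot g)$ with $v_1(0)=1$. Inverting this series gives $\tau=\sigma v_2(\sigma\cdot g)$. We send $\sigma^{-1}\cdot p$ to the point with this parameter $\tau$.

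Two small values of $\tau$ give the same point exactly when their ratio stabilizes $p$, and the construction commutes with the stabilizer. So the map is well defined and injective. Finally, $\sigma^ax$ and $\sigma^by$ are holomorphic functions of $\sigma\cdot g$, which gives the expansions.
\end{proof}

In particular $\omega$ is holomorphic on $X_g$. The metric $|\omega|^2$ is flat, and at $P\in\Sigma$ it has a cone angle $2\pi k_P$ equal to the length of the corresponding circle of $\Theta$. Every regular function on $X_g\setminus\Sigma$ has an expansion $\sum r^\nu c_\nu$ with $c_\nu\in U_\nu$.

\begin{fact}\label{fact:gr}
The leading coefficients of such expansions, in exponent $\nu$, are exactly the nonzero elements of $R_\nu$. For $\nu<-1$ we have $R_\nu=U_\nu$. The space $R_{-1}$ consists of the $u\in U_{-1}$ for which the residues of $r^{-1}u\,\omega$ have sum zero.
\end{fact}

\begin{proof}
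Subtracting multiples of $F$, we can represent a nonzero regular function by a polynomial whose top degree part is not divisible by $f$. The restriction of that part to $C$ is the leading term. This proves the first statement.

Let $\nu\le-1$ and $\Lambda=\sum_P(\lceil-\nu k_P\rceil-1)P$. The obstruction to realizing $r^\nu u$ as a leading term lies in $H^1(X_g,\mathcal O(\Lambda))$, which is dual to the space of one-forms with divisor at least $\Lambda$. For $\nu<-1$ this space is zero, because $\deg\Lambda>\deg\operatorname{div}\omega$. For $\nu=-1$ it is $\C\omega$.
\end{proof}

The \emph{polarization of type $f$} is the orthogonal decomposition $U_\nu=M_\nu\oplus N_\nu$ given by
\begin{equation}\label{eq:polf}
M_\nu=U_\nu\quad(\nu\le-1),\qquad M_\nu=R_\nu\quad(-1<\nu<0),\qquad M_\nu=0\quad(\nu\ge0).
\end{equation}
It does not depend on $g$.

\begin{lemma}\label{lem:wp}
For $\alpha>0$ and $u\in R_{-\alpha}$ there is a polynomial $\wp_u\in\C[g][x,y]$ whose expansion at infinity is
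\begin{equation}\label{eq:wp}
\wp_u=r^{-\alpha}u+\sum_{\nu>-\alpha}r^\nu c_\nu(u),\qquad c_\nu(u)\in N_\nu,\quad \la c_0(u),1\ra=0 .
\end{equation}
Each $c_\nu(u)$ is a homogeneous polynomial in $g$ of degree $k(\alpha+\nu)$. Modulo $(g)$, $\wp_u$ can be taken to be any given homogeneous polynomial representing $u$.
\end{lemma}

\begin{proof}
Start from a homogeneous polynomial representing $u$. For $\nu\in(-\alpha,0]$ in increasing order, subtract a polynomial which represents the orthogonal projection of the current coefficient $c_\nu$ to $R_\nu$. By Lemma \ref{lem:laurent} this can be done homogeneously over $\C[g]$, and the corrections vanish at $g=0$. At the end $c_\nu\perp R_\nu$ for all $\nu>-\alpha$. By Fact \ref{fact:gr} this gives $c_\nu=0$ for $\nu<-1$. The residue theorem for $\wp_u\,\omega$ puts $c_{-1}$ in $R_{-1}$, so $c_{-1}=0$ too.
\end{proof}

For the Weierstrass family, $\wp_x$ is a multiple of the Weierstrass function.

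\section{Flat surfaces and the period domain}

A \emph{flat surface} is a compact connected oriented surface $X$ with a finite nonempty subset $\Sigma$ and a Euclidean metric on $X\setminus\Sigma$, which near each $P\in\Sigma$ is a cone of some angle $2\pi k_P>0$. We allow any holonomy, any real $k_P>0$, and also $k_P=1$. The metric makes $X$ a Riemann surface. Let $\Theta=\bigsqcup\Theta_P$ be the space of directions at the points of $\Sigma$, where $\Theta_P$ is a circle of length $2\pi k_P$. Near $\Sigma$ we use polar coordinates $(r,\theta)$, and we keep the notation \eqref{eq:U}. For $X=X_g$, Lemma \ref{lem:laurent} identifies this $\Theta$ with the link.

A \emph{polarization} is a family of orthogonal decompositions $U_\nu=M_\nu\oplus N_\nu$ with $N_\nu=0$ for $\nu\le-1$ and $M_\nu=0$ for $\nu\ge0$. The \emph{standard} one has $M_\nu=U_\nu$ for all $\nu<0$. We call $w$ a \emph{mode} if it lies in some $N_\nu$ or $M_\nu$, and put
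\[
\beta=\nu\quad\text{if }w\in N_\nu,\qquad \beta=-\nu\quad\text{if }w\in M_\nu .
\]
Thus $\beta>-1$. The function $r^\beta w$ is holomorphic in the first case and antiholomorphic in the second.

A \emph{saddle connection} $\gamma$ is an oriented straight segment which meets $\Sigma$ exactly at its ends. We denote its length by $\ell_\gamma$, its initial direction by $\theta_\gamma\in\Theta$, and the initial direction of the reversed segment by $\theta'_\gamma\in\Theta$. A direction which is not of the form $\theta_\gamma$ is called \emph{regular}. The ray in a regular direction never returns to $\Sigma$.

\begin{fact}\label{fact:count}
There is a constant $A>0$ such that the number of saddle connections of length at most $T$ is $O(e^{AT})$.
\end{fact}

\begin{proof}
The surface has a triangulation by saddle connections \cite{MS,Th}. A saddle connection which is not an edge is determined by its initial corner and the sequence of edges which it crosses. A segment of length $T$ crosses $O(1+T)$ edges, and there are two choices at each crossing.
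\end{proof}

We now return to the link $\Theta$ of $f$. Let $\cH_\Theta$ be the set of isomorphism classes of translation surfaces $(X,\omega,\Sigma)$, with $\Sigma$ containing the zeros of $\omega$, whose space of directions is identified with $\Theta$ compatibly with rotations and with $z/|z|$. It is a complex manifold of dimension $2\gen+|\Sigma|-1$, where $\gen$ is the genus. The periods of $\omega$ over a basis of $H_1(X,\Sigma;\Z)$ are local coordinates (see \cite{Zo}). Each triangulation gives a chart, namely the open cone of period vectors for which all its triangles are positively oriented.

We take $\cH_\Theta$ as the quotient of the period domain by the modular group. For type $\mathrm A_2$ it is the space of lattices in $\C$. The \emph{period map} is the holomorphic map
\begin{equation}\label{eq:period}
\mathsf P:S\setminus D\longrightarrow\cH_\Theta,\qquad g\longmapsto(X_g,\omega,\Sigma).
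\end{equation}
At a point of $\cH_\Theta$, the data $\ell_\gamma$ and $\theta_\gamma$ are the modulus and a lift of the argument of the period $\int_\gamma\omega$.

\section{Eisenstein series}

Let $X$ be a flat surface with a polarization. Fix an orthonormal basis of $L^2(\Theta)$ consisting of modes. For $\theta,\theta'\in\Theta$ and real $t\neq0$ we define the \emph{Szeg\H o kernel}
\begin{equation}\label{eq:szego}
\Pi(\theta,\theta';t)=
\begin{cases}
\ \ \,\sum_\nu\sum_{v\in M_\nu}e^{-\nu t}\,v(\theta)\overline{v(\theta')}&(t<0),\\[3pt]
-\sum_\nu\sum_{v\in N_\nu}e^{-\nu t}\,v(\theta)\overline{v(\theta')}&(t>0),
\end{cases}
\end{equation}
where $v$ runs over the basis. Summing geometric series shows that both lines are given by one elementary formula. For $\theta\in\Theta_P$ and $\theta'\in\Theta_{P'}$,
\begin{equation}\label{eq:szego2}
\Pi(\theta,\theta';t)=\frac{\delta_{PP'}}{k_P\,\big(e^{i(\theta-\theta'+it)/k_P}-1\big)}-\sum_{-1<\nu<0}\ \sum_{v\in N_\nu}e^{-\nu t}\,v(\theta)\overline{v(\theta')} .
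\end{equation}
For two saddle connections $\gamma,\tilde\gamma$ and small $\delta>0$ set
\begin{equation}\label{eq:D}
\sD^\delta_{\gamma\tilde\gamma}(t)=\frac1{2\pi i}\Big(\Pi(\theta'_\gamma+\pi-\delta,\theta_{\tilde\gamma};t)-\Pi(\theta'_\gamma-\pi+\delta,\theta_{\tilde\gamma};t)\Big).
\end{equation}

\begin{definition}
Let $\alpha>0$, $u\in M_{-\alpha}$, and let $w\in U_\nu$ be a mode. To a \emph{chain}, that is, a finite sequence $(\gamma_1,\dots,\gamma_n)$ of saddle connections, we attach the integral
\[
T_{\gamma_1\dots\gamma_n}(s)=\lim_{\delta\downarrow0}\int_{\R^n}e^{\nu t_1+\alpha t_n-s\sum_j\ell_{\gamma_j}\cosh t_j}\prod_{j=1}^{n-1}\sD^\delta_{\gamma_j\gamma_{j+1}}(t_j-t_{j+1})\,dt_1\cdots dt_n .
\]
The \emph{Eisenstein series} is
\begin{equation}\label{eq:E}
E(u,w;s)=\frac{(s/2)^{\alpha+\beta}}{\Gamma(\alpha)\Gamma(\beta+1)}\sum_{n\ge1}\ \sum_{\gamma_1,\dots,\gamma_n}\overline{w(\theta_{\gamma_1})}\ u(\theta'_{\gamma_n})\ T_{\gamma_1\dots\gamma_n}(s).
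\end{equation}
It is \emph{of type $f$} if $X$ is a point of $\cH_\Theta$, the polarization is \eqref{eq:polf}, and $u\in R_{-\alpha}$, $w\in N_\nu$, $\la w,1\ra=0$.
\end{definition}

The limit in $\delta$ matters only when $\gamma_{j+1}$ continues $\gamma_j$ in a straight line. Such pairs occur on every translation surface, on the boundaries of cylinders.

A chain of one member has $T_\gamma=2K_{\alpha+\nu}(s\ell_\gamma)$, where $K$ and $I$ denote the modified Bessel functions. For $w\in N_\nu$ and $\alpha+\nu>0$, its term in \eqref{eq:E} tends as $s\to0$ to a constant times $\overline{w(\theta_\gamma)}u(\theta'_\gamma)\ell_\gamma^{-\alpha-\nu}$. On a translation surface this is a negative power of the period of $\gamma$. So \eqref{eq:E} is the naive Eisenstein series corrected by the longer chains.

\begin{lemma}\label{lem:conv}
For $\Re s$ large, the limits $T_{\gamma_1\dots\gamma_n}(s)$ exist, and \eqref{eq:E} converges absolutely and locally uniformly in $s$.
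\end{lemma}

\begin{proof}
Put $\rho(t)=e^{-\cosh t}$. For $\theta\ne\theta'$ define an operator on $L^2(\R)$ by
\[
B(\theta,\theta')\xi=\rho\cdot\big(\Pi(\theta,\theta';\cdot)*(\rho\xi)\big).
\]
If $\theta,\theta'$ lie on different circles, then $\Pi=O(e^{|t|})$. If they lie on the same circle and $\varphi=\theta-\theta'$ is reduced to $(-\pi k_P,\pi k_P]$, then $\Pi=(i\varphi-t)^{-1}+O(e^{|t|})$. Both estimates are uniform. Convolution with $(i\varphi-t)^{-1}$ is a Fourier multiplier of norm $2\pi$, and has strong limits as $\varphi\to\pm0$. The remainders give uniformly bounded Hilbert--Schmidt kernels. Hence \emph{the operators $B(\theta,\theta')$ are uniformly bounded, and have strong one-sided limits in $\theta$ at every point.} Put
\[
B_{\gamma\tilde\gamma}=\frac1{2\pi i}\big(B(\theta'_\gamma+\pi-0,\theta_{\tilde\gamma})-B(\theta'_\gamma-\pi+0,\theta_{\tilde\gamma})\big),\qquad \|B_{\gamma\tilde\gamma}\|\le C_0 .
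\]
Let $m_\gamma$ be multiplication by $e^{-(s\ell_\gamma-2)\cosh t}$. Then
\begin{equation}\label{eq:Top}
T_{\gamma_1\dots\gamma_n}=\int_\R\rho\,e^{\nu t}\cdot m_{\gamma_1}B_{\gamma_1\gamma_2}m_{\gamma_2}\cdots B_{\gamma_{n-1}\gamma_n}m_{\gamma_n}(\rho\,e^{\alpha t})\,dt .
\end{equation}
For $\Re s$ large we have $\|m_\gamma\|\le e^{2-\ell_\gamma\Re s}$ for all $\gamma$, and Fact \ref{fact:count} gives
\begin{equation}\label{eq:small}
C_0\sum_\gamma\|m_\gamma\|<1 .
\end{equation}
So the series is dominated by a geometric series.
\end{proof}

\section{Deformation of functions with prescribed poles}

Fix $r_0>0$ such that the discs of radius $10r_0$ about the points of $\Sigma$ are disjoint cones. Let $\chi$ be a smooth radial cut-off, equal to $1$ for $r\le2r_0$ and to $0$ for $r\ge3r_0$. In a flat coordinate $z$ we write $\Delta=4\partial_z\partial_{\bar z}$. Let $H^1(X)$ be the Sobolev space of the Riemann surface $X$, and set
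\[
V=H^1(X)\oplus\bigoplus_{-1<\nu<0}\chi\,r^\nu N_\nu,\qquad Q(\varphi)=4\int_X|\varphi_{\bar z}|^2 .
\]
Integrals over $X$ are taken with respect to the flat area. Its density with respect to a smooth area form is in $L^p$ for some $p>1$, so $V$ embeds compactly in $L^2(X)$. On $H^1(X)$, which has finite codimension in $V$, the form $Q$ is the Dirichlet integral. Hence $Q$ is closed, and defines a self-adjoint operator $L\ge0$ with compact resolvent. Away from $\Sigma$ it acts as $-\Delta$. Its kernel consists of the elements of $V$ which are holomorphic on $X\setminus\Sigma$, and contains the constants.

For $\alpha>0$ and $\beta>-1$ we normalize the Bessel functions by
\[
\sI_\beta=\frac{\Gamma(\beta+1)}{(s/2)^{\beta}}I_\beta(sr),\qquad
\sK_\alpha=\frac{2(s/2)^\alpha}{\Gamma(\alpha)}K_\alpha(sr)-\kappa_\alpha(s)\,\sI_\alpha,
\]
where
\[
\kappa_\alpha(s)=-\frac{\Gamma(1-\alpha)}{\Gamma(1+\alpha)}\Big(\frac s2\Big)^{2\alpha}\ \ (\alpha\notin\Z),\qquad
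\kappa_\alpha(s)=\frac{2(-1)^{\alpha+1}\log s}{\Gamma(\alpha)\Gamma(\alpha+1)}\Big(\frac s2\Big)^{2\alpha}\ \ (\alpha\in\Z).
\]
By the standard expansions \cite{Wa}, $\sI_\beta$ and $\sK_\alpha$ are entire functions of $s^2$. At $s=0$ they equal $r^\beta$ and $r^{-\alpha}$.

\begin{fact}\label{fact:local}
Let $\varphi\in\operatorname{Dom}L$ satisfy $\Delta\varphi=s^2\varphi$ for $r\le2r_0$. Then, for each mode $w$, the function $\la\varphi(r,\cdot),w\ra$ is a constant multiple of $\sI_\beta$ in this range. If $s>0$, then $|\varphi|+|\varphi_{\bar z}|=O(r^{c-1})$ for some $c>0$.
\end{fact}

\begin{proof}
The function $p(r)=\la\varphi,w\ra$ solves Bessel's equation of order $|\nu|$. Unless $w\in N_\nu$ with $-1<\nu<0$, the condition $\varphi\in V$ leaves only the solution $\sI_{|\nu|}=\sI_\beta$. In the remaining case $p=p_+\sI_\nu+p_-\sI_{-\nu}$. We test the equation $L\varphi=-\Delta\varphi$ against $\chi r^\nu w\in V$. The boundary term at $r=0$ must vanish, that is, $r^{1+\nu}(p'-\nu p/r)\to0$. This forces $p_-=0$.

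For $v\in U_\nu$, and with $z=re^{i\theta}$, the recurrence formulas give
\begin{equation}\label{eq:rec}
\partial_{\bar z}\big(I_{\pm\nu}(sr)\,v\big)=\frac s2\,e^{i\theta}I_{\pm(\nu+1)}(sr)\,v .
\end{equation}
So each mode which occurs satisfies the stated bound. The sum of the modes with $|\nu|\ge2$ is $O(r^2)$ and has gradient $O(r)$, because $I_\beta(sr)/I_\beta(2sr_0)\le(r/2r_0)^\beta$.
\end{proof}

For $u\in M_{-\alpha}$ define
\begin{equation}\label{eq:psi}
\psi_s=\chi\,\sK_\alpha u+(L+s^2)^{-1}[\Delta,\chi](\sK_\alpha u).
\end{equation}
It solves $\Delta\psi_s=s^2\psi_s$ on $X\setminus\Sigma$. By Fact \ref{fact:local} there are numbers $\widehat E(u,w;s)$ with
\begin{equation}\label{eq:Ehat}
\la\psi_s-\sK_\alpha u,\,w\ra=\widehat E(u,w;s)\,\sI_\beta\qquad(r\le2r_0).
\end{equation}

\begin{lemma}\label{lem:spectral}
{\rm(1)} $\widehat E(u,w;s)$ is a meromorphic function of $s^2\in\C$, with poles only where $-s^2$ is an eigenvalue of $L$.

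{\rm(2)} If $\ker L=\C$, then $\psi_s$ and $\widehat E$ are regular at $s=0$.

{\rm(3)} If moreover $\wp$ is holomorphic on $X\setminus\Sigma$ and $\wp-\chi r^{-\alpha}u\in V$, then $\wp-\psi_0$ is constant.
\end{lemma}

\begin{proof}
(1) follows from the compactness of the resolvent, since $\sI_\beta\ne0$ for small $r$, locally uniformly in $s$. For (2), the function $[\Delta,\chi](\sK_\alpha u)$ is a radial function times $u$, and $\la u,1\ra=0$. So it is orthogonal to $\ker L$ for every $s$.

For (3), put $\varphi=\wp-\chi r^{-\alpha}u$. Then $\varphi_{\bar z}$ is smooth and vanishes near $\Sigma$. Integration by parts shows that $\varphi\in\operatorname{Dom}L$ and $L\varphi=[\Delta,\chi](r^{-\alpha}u)$. The function $\psi_0-\chi r^{-\alpha}u$ solves the same equation.
\end{proof}

\section{Partial fractional expansions}

\begin{theorem}\label{thm:expansion}
Let $X$ be a flat surface with a polarization, $u\in M_{-\alpha}$, and $w$ a mode. Then, for $\Re s$ large,
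\begin{equation}\label{eq:main}
E(u,w;s)+\kappa_\alpha(s)\la u,w\ra=\widehat E(u,w;s).
\end{equation}
In particular the left side extends to an even meromorphic function on $\C$, whose poles lie on the imaginary axis.
\end{theorem}

\begin{proof}
By Lemmas \ref{lem:conv} and \ref{lem:spectral} it suffices to treat a large real $s$, which we fix. Constants may depend on $s$ and $u$. Put
\[
\psi=\psi_s,\qquad \psi^0=c_\alpha K_\alpha(sr)\,u,\qquad c_\alpha=2(s/2)^\alpha/\Gamma(\alpha).
\]
We regard $\psi^0$ as a function on the infinite cone $(0,\infty)\times\Theta$. Near $\Sigma$, the difference $\psi-\psi^0$ satisfies the conclusions of Fact \ref{fact:local}, because $u\in M_{-\alpha}$. Thus
\begin{equation}\label{eq:aw}
\la\psi-\psi^0,w\ra=a_wI_\beta(sr)\quad(r\le r_0),\qquad
\widehat E-\kappa_\alpha\la u,w\ra=\frac{(s/2)^\beta}{\Gamma(\beta+1)}\,a_w .
\end{equation}
We compute $a_w$ in six steps.

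\medskip
\noindent{\it Step 1. A closed form.}
In local arguments we identify an arc of $\Theta$ with an interval of $\R$, and continue the flat coordinate $z=re^{i\theta}$ along the rays. For $\zeta\in\C$ set
\[
e_\zeta=\exp\Big(-\frac s2\big(e^{-i\zeta}z+e^{i\zeta}\bar z\big)\Big),\qquad
\eta_\zeta[\varphi]=e_\zeta\Big(\frac s2e^{-i\zeta}\varphi\,dz-\varphi_{\bar z}\,d\bar z\Big).
\]
The form $\eta_\zeta[\varphi]$ is closed if $\Delta\varphi=s^2\varphi$. A rotation of $z$ is compensated by a real shift of $\zeta$, and a translation of $z$ multiplies the form by a constant. If $t=\operatorname{Im}\zeta$, then
\begin{equation}\label{eq:modulus}
|e_\zeta|=\exp\big(-s\cosh t\cdot\Re(e^{-i\Re\zeta}z)\big).
\end{equation}

Take $\zeta=\theta+it$ with $t\ne0$, and integrate along the ray $\theta$ of the infinite cone. There $e_\zeta=e^{-sr\cosh t}$. We use \eqref{eq:rec} and the classical formula
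\[
\int_0^\infty e^{-sr\cosh t}I_\mu(sr)\,s\,dr=\frac{e^{-\mu|t|}}{\sinh|t|}\qquad(\mu>-1).
\]
For $v\in U_\nu$ they give
\begin{equation}\label{eq:model}
\begin{aligned}
\textstyle\int\eta_\zeta[I_\nu(sr)v]&=\ \ \,\mathbf 1_{t>0}\,e^{-\nu t}v(\theta)&&(\nu>-1),\\
\textstyle\int\eta_\zeta[I_{-\nu}(sr)v]&=-\mathbf 1_{t<0}\,e^{-\nu t}v(\theta)&&(\nu<0).
\end{aligned}
\end{equation}

\medskip
\noindent{\it Step 2. Integrals over rays.}
For a regular direction $\theta$ and $|\Re\zeta-\theta|\le\pi/4$, define
\[
\Phi(\theta;\zeta)=\int_{\text{ray }\theta}\eta_\zeta[\psi-\psi^0],\qquad \Phi(\theta,t)=\Phi(\theta;\theta+it).
\]
Here $\psi$ is evaluated along the ray in $X$, and $\psi^0$ along the ray in the infinite cone. The integral converges at $r=0$ by Fact \ref{fact:local}.

The ray may come arbitrarily close to $\Sigma$ later on. Whenever it crosses a disc of radius $r_0$ about a point of $\Sigma$, we replace the chord by its radial projection to the boundary circle. This does not change the integral of the closed form $\eta_\zeta[\psi]$, and the integral to infinity is understood along this modified path. Outside the discs, $\psi$ and its gradient are bounded. The detours occur only for $r\ge10r_0$, are at least $r_0$ apart, and move the point $z$ by at most $2r_0$. So $\Re(e^{-i\Re\zeta}z)\ge r/2$ on the modified path. By \eqref{eq:modulus}, the part of the integral beyond a point at distance $T\ge r_0$, lying outside the open discs, is
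\begin{equation}\label{eq:tail}
O\big(\cosh t\cdot e^{-\frac12sT\cosh t}\big),
\end{equation}
uniformly in $\theta$. Hence $\Phi(\theta;\zeta)$ is holomorphic in $\zeta$, and $\Phi(\theta,t)=O(e^{|t|})$ uniformly in $\theta$.

\medskip
\noindent{\it Step 3. For fixed $\zeta$, the function $\Phi(\theta;\zeta)$ varies only by jumps.}
Let $T\ge10r_0$. Let $\theta_1<\theta_2$ be regular directions with $\theta_2-\theta_1\le r_0/T$, which enclose no $\theta_\gamma$ with $\ell_\gamma\le T$. The sector of radius $T$ between the two rays, without its vertex, is immersed in $X\setminus\Sigma$. For some $T'\in[T-4r_0,T]$, the point at distance $T'$ on the first ray is at least $2r_0$ away from $\Sigma$. The arc of radius $T'$ in the sector then avoids the open discs. Stokes' theorem and \eqref{eq:tail} give
\begin{equation}\label{eq:osc}
\Phi(\theta_2;\zeta)-\Phi(\theta_1;\zeta)=O(e^{-sT/2}),
\end{equation}
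locally uniformly in $\zeta$.

It follows that the one-sided limits $\Phi(\theta\pm0;\zeta)$ exist everywhere and agree at regular directions. It also follows that the jump
\[
J_\gamma(\zeta)=\Phi(\theta_\gamma+0;\zeta)-\Phi(\theta_\gamma-0;\zeta)
\]
is $O(e^{-s\ell_\gamma/2})$.

Now let $\theta_1<\theta_2$ be any regular directions within $\pi/4$ of $\Re\zeta$. Cut $[\theta_1,\theta_2]$ at the $\theta_\gamma$ with $\ell_\gamma\le T$, and at $O(T)$ further regular points, so that \eqref{eq:osc} applies inside each piece. By Fact \ref{fact:count} the total error is $O(e^{AT-sT/2})$. Taking $s>2A$ and letting $T\to\infty$, we get
\[
\Phi(\theta_2;\zeta)-\Phi(\theta_1;\zeta)=\sum_{\theta_1<\theta_\gamma<\theta_2}J_\gamma(\zeta).
\]
All terms are holomorphic in $\zeta$, and the sum converges locally uniformly. Therefore, as distributions on $\Theta\times\R$,
\begin{equation}\label{eq:CR}
(\partial_\theta+i\partial_t)\Phi(\theta,t)=2\pi i\sum_\gamma j_\gamma(t)\,\delta_{\theta_\gamma},\qquad j_\gamma(t):=\frac{J_\gamma(\theta_\gamma+it)}{2\pi i}.
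\end{equation}

\medskip
\noindent{\it Step 4. The jumps.}
Let $P'$ be the end point of $\gamma$. As $\theta$ decreases to $\theta_\gamma$, the modified ray tends to the following path. It runs along $\gamma$, goes round $P'$ to the direction $\theta'_\gamma-\pi$, and continues straight on, passing to the left of each further point of $\Sigma$ which it meets. This continuation is the limit of the modified rays in the directions $\theta'_\gamma-\pi+0$. As $\theta$ increases to $\theta_\gamma$, we obtain in the same way $\theta'_\gamma+\pi-0$. By \eqref{eq:tail} we may pass to the limit in the integrals. The function $\psi^0$ at the initial point contributes no jump. Hence
\[
J_\gamma(\theta_\gamma+it)=e^{-s\ell_\gamma\cosh t}\int_H\eta[\psi].
\]
Here $z$ is now centered at $P'$. The path $H$ comes in along $\theta'_\gamma+\pi-0$, turns clockwise through $2\pi$, and goes out along $\theta'_\gamma-\pi+0$. The parameter of $\eta$ is $\theta'_\gamma\pm\pi+it$, the sign being immaterial.

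Write $\psi=(\psi-\psi^0)+\psi^0$, now with the function $\psi^0$ at $P'$. For the first summand we may shrink the turn to the vertex, and we get $\Phi(\theta'_\gamma-\pi+0,t)-\Phi(\theta'_\gamma+\pi-0,t)$. For the second, suppose first that $0<\alpha<1$. Then $K_\alpha=\frac{\pi}{2\sin\pi\alpha}(I_{-\alpha}-I_\alpha)$, and \eqref{eq:model} gives
\[
\int_H\eta[K_\alpha u]=\frac{\pi e^{\alpha t}}{2\sin\pi\alpha}\big(u(\theta'_\gamma-\pi)-u(\theta'_\gamma+\pi)\big)=\pi i\,e^{\alpha t}u(\theta'_\gamma).
\]
This is an identity for the function $K_\alpha(sr)e^{-i\alpha\varphi}$ on the sector $|\varphi|\le\pi$, where $\varphi=\theta-\theta'_\gamma$. Its first and last members are continuous in $t$ and entire in $\alpha$, so they agree for all $t$ and $\alpha$. We have shown that
\begin{equation}\label{eq:jump}
j_\gamma(t)=e^{-s\ell_\gamma\cosh t}\Big(\frac{c_\alpha}2e^{\alpha t}u(\theta'_\gamma)+\frac{\Phi(\theta'_\gamma-\pi+0,t)-\Phi(\theta'_\gamma+\pi-0,t)}{2\pi i}\Big).
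\end{equation}
Together with Step 2, this shows that $\sum_\gamma|j_\gamma(t)|$ decays faster than any exponential, and that the functions $\xi_\gamma:=j_\gamma/\rho$ satisfy $\sum_\gamma\|\xi_\gamma\|_{L^2}<\infty$.

\medskip
\noindent{\it Step 5. Recovering $\Phi$ from its jumps.}
For a mode $w\in U_\nu$ put $\Phi_w(t)=\la\Phi(\cdot,t),w\ra$. Equation \eqref{eq:CR} becomes
\begin{equation}\label{eq:ode}
\frac d{dt}\big(e^{\nu t}\Phi_w(t)\big)=\sum_\gamma\overline{w(\theta_\gamma)}\,e^{\nu t}j_\gamma(t).
\end{equation}
As $|t|\to\infty$, the part $r\ge r_0$ of the rays contributes to $\Phi_w$ less than any exponential, by \eqref{eq:tail}. The same is true for the integrals \eqref{eq:model}. So \eqref{eq:aw} and \eqref{eq:model} give the limits of $e^{\nu t}\Phi_w(t)$:
\[
\begin{array}{c|cc}
&t\to-\infty&t\to+\infty\\ \hline
w\in N_\nu&0&a_w\\
w\in M_\nu&-a_w&0
\end{array}
\]
In both cases, integrating \eqref{eq:ode} over $\R$ yields
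\begin{equation}\label{eq:awsum}
a_w=\sum_\gamma\overline{w(\theta_\gamma)}\int_\R e^{\nu t}j_\gamma(t)\,dt .
\end{equation}
Integrating it from the end at which the limit is zero, and comparing with \eqref{eq:szego}, we find that $\Phi$ has the same Fourier coefficients in $\theta$ as $-\sum_\gamma\Pi(\theta,\theta_\gamma;\cdot)*j_\gamma$. Thus, for almost every $\theta$,
\begin{equation}\label{eq:cauchy}
\rho\,\Phi(\theta,\cdot)=-\sum_\gamma B(\theta,\theta_\gamma)\,\xi_\gamma\qquad\text{in }L^2(\R).
\end{equation}
The left side has one-sided limits in $L^2(\R)$ at every $\theta$, by Steps 2 and 3. So has the right side, term by term, by the proof of Lemma \ref{lem:conv}. Hence \eqref{eq:cauchy} holds for all these limits.

\medskip
\noindent{\it Step 6. Iteration.}
Substituting \eqref{eq:cauchy} in \eqref{eq:jump}, we obtain
\[
\xi_\gamma=m_\gamma\Big(\frac{c_\alpha}2\,u(\theta'_\gamma)\,\rho\,e^{\alpha t}+\sum_{\tilde\gamma}B_{\gamma\tilde\gamma}\,\xi_{\tilde\gamma}\Big).
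\]
By \eqref{eq:small} the linear part of this equation is a contraction for the norm $\sum_\gamma\|\xi_\gamma\|_{L^2}$. So $(\xi_\gamma)$ is given by the Neumann series. Inserting that series in \eqref{eq:awsum} and using \eqref{eq:Top}, we get
\[
a_w=\frac{c_\alpha}2\sum_{n\ge1}\ \sum_{\gamma_1,\dots,\gamma_n}\overline{w(\theta_{\gamma_1})}\,u(\theta'_{\gamma_n})\,T_{\gamma_1\dots\gamma_n}(s).
\]
In view of \eqref{eq:aw}, this is \eqref{eq:main}.
\end{proof}

Suppose that $\ker L=\C$. Since $\kappa_\alpha(s)\to0$ as $s\downarrow0$, the continued series has the limit
\[
E(u,w):=\lim_{s\downarrow0}E(u,w;s)=\widehat E(u,w;0).
\]
By \eqref{eq:Ehat}, the harmonic function $\psi_0$ has near $\Sigma$ the expansion
\begin{equation}\label{eq:psi0}
\psi_0=r^{-\alpha}u+\sum_wE(u,w)\,r^\beta w,
\end{equation}
where $w$ runs over an orthonormal basis of modes.

The continuation can be made explicit. Let $\lambda_1$ be the first positive eigenvalue of $L$, and let $s_1>0$ be in the range of Lemma \ref{lem:conv}. The function $\widehat E$ is holomorphic in the disc of radius $(s_1^2+\lambda_1)^{1/2}$ about $s_1$, and this disc contains $0$. So, when $\la u,w\ra=0$,
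\begin{equation}\label{eq:double}
E(u,w)=\sum_{j\ge0}\frac{(-s_1)^j}{j!}\,\frac{\partial^jE}{\partial s^j}(u,w;s_1).
\end{equation}
This converges at a geometric rate, and each derivative is obtained from \eqref{eq:E} term by term. If $\la u,w\ra\neq0$, one first adds $\kappa_\alpha\la u,w\ra$.

\section{The ring of Eisenstein series and the inversion problem}

\begin{theorem}\label{thm:main}
Let $f$ be as in \S2.

{\rm(1)} At the point $\mathsf P(g)$, for $g\in S\setminus D$, each Eisenstein series $E(u,w;s)$ of type $f$ extends to an even meromorphic function of $s$ which is regular at $s=0$. Its value there is the Laurent coefficient of \eqref{eq:wp}:
\[
E(u,w)=\la c_\nu(u),w\ra,
\]
where $c_\nu(u)=0$ for $\nu\le-\alpha$. In particular it is a homogeneous polynomial in $g$ of degree $k(\alpha+\nu)$.

{\rm(2)} These values generate $\C[g_1,\dots,g_m]$. More precisely, $m$ of them, of the form $E(x_0,w)$ or $E(y_0,w)$ and of degrees $\deg g_1,\dots,\deg g_m$, are free generators.

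{\rm(3)} The period map \eqref{eq:period} is injective, and its inverse is given by polynomials in these $m$ Eisenstein series. For a simple singularity it is a biholomorphism onto an open subset of $\cH_\Theta$.
\end{theorem}

\begin{proof}
(1) An element of $\ker L$ is a regular function on $X_g\setminus\Sigma$ all of whose polar coefficients lie in the spaces $N_\nu$. If it had a pole, Fact \ref{fact:gr} would put its leading coefficient in $R_\nu\cap N_\nu=0$. Hence $\ker L=\C$.

Since $u\in M_{-\alpha}$ and $w\in N_\nu$, we have $\la u,w\ra=0$. So Theorem \ref{thm:expansion} and Lemma \ref{lem:spectral} give the continuation and the regularity at $0$. By \eqref{eq:wp}, the function $\wp_u-\chi r^{-\alpha}u$ belongs to $V$. By Lemma \ref{lem:spectral}(3), $\wp_u-\psi_0$ is constant. Now compare \eqref{eq:wp} with \eqref{eq:psi0}, using $\la w,1\ra=0$.

\smallskip
(2) The nonzero polynomials $E(x_0,w)$ and $E(y_0,w)$ are homogeneous of positive degree. By the graded Nakayama lemma it suffices to show that their differentials at $g=0$ span the cotangent space.

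Let $v=(v_j)$ be a tangent vector on which all these differentials vanish. Substitute $g=\varepsilon v$, with $\varepsilon^2=0$, in the polynomial identities of Lemmas \ref{lem:laurent} and \ref{lem:wp}. We have
\[
\wp_{x_0}=x+\varepsilon\,p(x,y),\qquad \wp_{y_0}=y+\varepsilon\,q(x,y)
\]
for some polynomials $p,q$. By (1) and the choice of $v$, the expansions of these two functions reduce to their leading terms. These leading terms are the coordinate functions of $C$, which we denote by $\mathsf x,\mathsf y$. So the expansions of $x$ and $y$ are $\mathsf x-\varepsilon p(\mathsf x,\mathsf y)$ and $\mathsf y-\varepsilon q(\mathsf x,\mathsf y)$. The coefficient of $\varepsilon$ in $F=0$ now says that
\[
\sum_jv_j\phi_j-pf_x-qf_y
\]
vanishes on $C$. It is therefore divisible by $f$, and $f\in(f_x,f_y)$ by Euler's identity. As the $\phi_j$ are independent in the Jacobi ring, $v=0$.

\smallskip
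(3) The series \eqref{eq:E} depends only on the point of $\cH_\Theta$, so the first statement follows from (2). For a simple singularity, $m$ is the Milnor number $2\gen+|\Sigma|-1=\dim\cH_\Theta$. An injective holomorphic map between manifolds of equal dimension is an open embedding.
\end{proof}

\begin{corollary}\label{cor:fold}
For the types $\mathrm B_l,\mathrm C_l,\mathrm F_4$ and $\mathrm G_2$, the coordinate ring of the base space is generated by Eisenstein series, and these invert the period map.
\end{corollary}

\begin{proof}
These base spaces are the fixed loci of diagram automorphisms in the base spaces of types $\mathrm A_{2l-1}$, $\mathrm D_{l+1}$, $\mathrm E_6$ and $\mathrm D_4$. They are closed subvarieties not contained in $D$. Restrict the generators of Theorem \ref{thm:main} to them.
\end{proof}

\begin{remark}
For the simple types, every translation surface in the component listed in Table 1 is known to be of the form $(X_g,\omega)$; see \cite{LM,CY}. We have not used this. It shows that for these types no Schottky problem remains.
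\end{remark}

We give three examples.

\medskip
\noindent{\bf Genus one.} Here all $k_P=1$. As $\delta\downarrow0$, the kernel $\sD^\delta_{\gamma\tilde\gamma}$ tends to the Dirac measure if $\tilde\gamma$ is the straight continuation of $\gamma$, and to $0$ otherwise. For $X=\C/\Omega$ with $\Sigma=\{0\}$, the contributing chains thus correspond to the nonzero $\lambda\in\Omega$. For $n\ge1$,
\[
E(e^{-2i\theta},e^{in\theta};s)=\frac{2(s/2)^{n+2}}{n!}\sum_{\lambda\ne0}\Big(\frac{|\lambda|}{\lambda}\Big)^{n+2}K_{n+2}(s|\lambda|)\ \longrightarrow\ (n+1)\sum_{\lambda\ne0}\frac1{\lambda^{n+2}}
\]
as $s\downarrow0$. These are the Laurent coefficients of the Weierstrass function. For $\mathrm B_2$ and $\mathrm G_2$, the sums over the other points of $\Sigma$ give the shifted series of \cite{S19}.

\medskip
\noindent{\bf One point at infinity.} Let $f=y^a-x^b$, which includes $\mathrm A_{2n}$, $\mathrm E_6$ and $\mathrm E_8$. Modes with $\nu\in\Z$ cancel in \eqref{eq:D} as $\delta\downarrow0$. So we may replace $\Pi$ by the Szeg\H o kernel of $\bigoplus R_\nu$ itself. This is the Poincar\'e series of the singularity:
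\begin{equation}\label{eq:poincare}
\frac1k\cdot\frac{1-p^{h}}{(1-p^a)(1-p^b)},\qquad p=e^{-i(\theta-\theta'+it)/k}.
\end{equation}

\medskip
\noindent{\bf Type $\mathrm A_4$.} Normalize the family as
\[
9y^2=x^5+g_4x^3+g_6x^2+g_8x+g_{10},\qquad \omega=dx/2y ,
\]
where the indices now denote degrees. Then $z=\tau^3$ and $\wp_{x_0}=x=\tau^{-2}+O(\tau^2)$. The kernel \eqref{eq:poincare} is $(1+p^5)/3(1-p^2)$. By Theorem \ref{thm:main}, the coefficient of $\tau^{j-2}$ in $x$ is
\[
G_j=\tfrac13E\big(e^{-2i\theta/3},e^{i(j-2)\theta/3}\big).
\]
Comparing coefficients in $(dx/d\tau)^2=4\tau^4(x^5+\dots+g_{10})$, we find
\[
g_4=-7G_4,\quad g_6=-9G_6,\quad g_8=-11G_8+12G_4^2,\quad g_{10}=-13G_{10}+23G_4G_6 .
\]
These formulas give the equation of every translation surface in $\cH(2)$.

\section{Arbitrary flat surfaces and polygons}

Let $X$ be any flat surface, of genus $\gen$, with the standard polarization. Then $V=H^1(X)$ and $\ker L=\C$. Fix $P\in\Sigma$ and an origin on $\Theta_P$, and let $\tau=(re^{i\theta})^{1/k_P}$ be the corresponding local coordinate. Let $\mathbf e_n$ be the function equal to $e^{in\theta/k_P}$ on $\Theta_P$ and to $0$ on the other circles. For $l\ge1$ set
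\[
A_{ln}=E(\mathbf e_{-l},\mathbf e_n)/k_P\quad(n\ge0),\qquad B_{ln}=E(\mathbf e_{-l},\mathbf e_{-n})/k_P\quad(n\ge1).
\]

\begin{theorem}\label{thm:general}
The coordinate ring of the affine curve $X\setminus\{P\}$, as a subring of $\C((\tau))$, consists of the series
\[
c_0+\sum_{l\ge1}c_l\Big(\tau^{-l}+\sum_{n\ge0}A_{ln}\tau^n\Big),
\]
where almost all $c_l$ vanish and $\sum_lc_lB_{ln}=0$ for $1\le n\le2\gen-1$. The value of this function at another point $P'\in\Sigma$ is $c_0+\sum_lc_lE(\mathbf e_{-l},\mathbf 1_{\Theta_{P'}})/k_{P'}$.
\end{theorem}

\begin{proof}
Let $h_l$ be the function $\psi_0$ for $u=\mathbf e_{-l}$. By \eqref{eq:psi0} it is harmonic on $X\setminus\{P\}$, takes the value $E(\mathbf e_{-l},\mathbf 1_{\Theta_{P'}})/k_{P'}$ at $P'$, and has the expansion
\[
h_l=\tau^{-l}+\sum_{n\ge0}A_{ln}\tau^n+\sum_{n\ge1}B_{ln}\bar\tau^n .
\]
By the maximum principle, every regular function on $X\setminus\{P\}$ is of the form $h=c_0+\sum c_lh_l$. For any $h$ of this form, $\bar\partial h$ is an antiholomorphic one-form on $X$. It is zero if and only if it vanishes at $P$ to order at least $2\gen-1$. This is the stated condition.
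\end{proof}

\begin{corollary}\label{cor:SC}
Let $X$ have genus zero and $\Sigma=\{P,P_1,\dots,P_n\}$. Put
\[
x_j=E(\mathbf e_{-1},\mathbf 1_{\Theta_{P_j}})/k_{P_j} .
\]
Then $X$ is the $x$-sphere with a metric $c\prod_j|x-x_j|^{2k_{P_j}-2}|dx|^2$, where $c>0$, $P=\infty$ and $P_j=x_j$.

In particular, let $X$ be the double of a simple Euclidean polygon with vertices $P,P_1,\dots,P_n$, and let the origin of $\Theta_P$ point along a side. Then the $x_j$ are real, and $\infty,x_1,\dots,x_n$ are the prevertices of a Schwarz--Christoffel map from a half plane onto the polygon.
\end{corollary}

\begin{proof}
The function $x=h_1$ is meromorphic with one simple pole, so it is a coordinate on the sphere. A flat conformal metric is determined up to a constant by its cone angles. In the case of a polygon, the reflection of the double carries $\psi_s$ to its complex conjugate, by \eqref{eq:psi}. So $x$ is real on the boundary of the polygon.
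\end{proof}

For a polygon, the saddle connections of the double project to the sides and to the billiard trajectories from vertex to vertex. For a general flat sphere, the sides of a polygon obtained by cutting it open are Picard--Lauricella integrals of $\prod_j(x-x_j)^{k_{P_j}-1}dx$. Corollary \ref{cor:SC} inverts these period maps on the space of flat spheres, whether or not their monodromy is discrete.

\section{Concluding Remarks}

Saito posed the problem of inverting the uniformization of a discriminant complement by Eisenstein series in \cite{S77}, and gave it a conjectural form for finite reflection groups in \cite{S04}. The closest earlier result is his treatment of genus one in \cite{S19}. We have followed its plan: expand at infinity, find a partial fractional expansion, and read off the generators from the Laurent coefficients.

The change of period domain is forced by known facts. For $\mathrm A_4$ the monodromy group has finite index in $\mathrm{Sp}_4(\Z)$ \cite{AC}. By Moore's theorem it acts ergodically on the period vectors of a given positive area (see \cite{Ka}). So no nonconstant invariant holomorphic function of the period vector alone exists there. The additional datum which we use is a chart of $\cH_\Theta$, which is discrete. In genus one no such datum is needed.

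The identification of the negatively graded deformations of a singularity with spaces of pointed curves, which underlies \S\S2--3, is due to Pinkham \cite{Pi}. Its relation to strata of differentials is developed in \cite{LM,CY}. The functions $\wp_u$ are the usual normalized basis of a point of the Sato Grassmannian. The passage from a translation surface to the equation of its curve has been carried out exactly for special surfaces, such as those with extra symmetries, and numerically otherwise; see \cite{CFM} and the references there. The Schwarz--Christoffel parameter problem is likewise solved numerically in practice \cite{DT}. We know of no earlier series over flat geodesics which solves either problem in general.

The analytic tools have a long history. For the standard polarization, \eqref{eq:D} is Sommerfeld's diffraction coefficient of a cone. Exact multiple diffraction series appear in the work of \v S\v tov\'\i\v cek \cite{St} and of Hannay and Thain \cite{HT}, and collinear diffractions are analyzed in \cite{FHH}. The construction in \S6 is adapted from Hillairet and Kokotov \cite{HK} and Kokotov and Lagota \cite{KL}. The coefficients $\widehat E$ are versions of the entries of their $S$-matrix, whose values at zero they express by the Schiffer and Bergman kernels. The description of the jumps of exponential integrals by paths joining saddle points is found in \cite{BH}, and for holomorphic one-forms in \cite{KS}. Integral equations with the factor $e^{-s\ell\cosh t}$ and a Cauchy kernel are familiar from \cite{CV,Du,GMN}.

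What we have added is the exact expansion of Theorem \ref{thm:expansion} on a compact surface, where the singular directions may be dense and collinear chains occur, together with the choice of the polarization by the singularity. That choice makes the values at $s=0$ holomorphic, and turns them into generators of the coordinate ring.

Two parts of Saito's program are not touched here. One is the search for a product formula for the discriminant. The other is the inversion for singularities in three or more variables which are not treated through a plane curve. For these we do not know what should take the place of the saddle connections.

\end{document}
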